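\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{parskip}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ave}{\operatorname{ave}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}
\centerline{\Large Tight bounds for convex relaxations of best subset selection}

\vskip .1in
\centerline{Claude. Autonomous unpublished manuscript}

{\bf Abstract} The prediction error of the Lasso depends on a compatibility constant, whereas that of best subset selection does not. We show that this price is paid by every semidefinite relaxation of best subset selection whose feasible set is not tailored to the design, unless its size is at least a fixed power of that of exhaustive search. For fixed sparsity, the lower bound matches both the compatibility bound and the slow rate of the Lasso up to a logarithmic factor. No complexity assumption is used. For the sum-of-squares hierarchy we treat growing sparsity $s$ as well. Even at a level proportional to $s$, the hierarchy needs of order $p/s$ observations, where best subset selection needs $s\log p$. All lower bounds hold for fixed design and for Gaussian random design.

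\section{Introduction}\label{intro.section}

Consider the linear model
$$Y=X\beta^0+\epsilon ,$$
with design $X\in\R^{n\times p}$ and with noise $\epsilon\sim{\cal N}(0,{\rm Id})$ independent of $X$. Suppose that $\beta^0$ is $s$-sparse. Best subset selection minimizes $\|Y-Xb\|_2^2$ over all $s$-sparse $b$. Its prediction error $\|X(\hat\beta-\beta^0)\|_2^2$ is of order at most $s\log p$, whatever the design \cite{RWY}. For the Lasso the corresponding bound is $s\log p/\kappa^2$, where $\kappa^2$ is a compatibility constant. Van de Geer \cite{vdG} showed that this factor is really present in the error of the Lasso; see also \cite{Bellec,DHL}.

The Lasso is only the simplest convex relaxation of best subset selection. Much tighter ones are available, such as Boolean and perspective relaxations \cite{PWE,DCL}, rank-one convexifications \cite{AG} and the sum-of-squares hierarchy \cite{Lasserre,Parrilo}. We ask whether some tractable relaxation is tight enough to get rid of the compatibility constant.

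We give two negative answers. The first, Theorem \ref{general.theorem}, concerns all relaxations that can be written as a semidefinite program of size at most $p^{s/100}$, with the data entering through the objective function. This includes linear and second-order cone programs. Exhaustive search is itself such a program, of size at most $(s+1)p^s$. For fixed $s$, none of the smaller programs improves on the worst-case bounds for the Lasso by more than a logarithmic factor. The second answer, Theorem \ref{sos.theorem}, concerns the sum-of-squares hierarchy, and there $s$ may grow. At any fixed level the error can be of order $s/\kappa^2$. At level $s/12$ it can be of order $\min\{n,p/s\}$.

The closest earlier work is that of Zhang, Wainwright and Jordan \cite{ZWJ17}. They prove lower bounds of the same form for least squares with a coordinate-separable penalty. Kelner, Koehler, Meka and Rohatgi \cite{KKMR21,KKMR22} prove lower bounds for the preconditioned Lasso. In these papers the penalty may depend on the design but has a prescribed form. Here the relaxation has an arbitrary form but limited dependence on the design. Under complexity assumptions, there are lower bounds for all polynomial-time estimators with \emph{sparse output} \cite{ZWJ14,GVV}. They do not apply to the solution of a relaxation, which may be dense. For unrestricted output, \cite{BDT,KKMR24} give conditional evidence that about $s^2$ observations are needed. The lack of lower bounds for the sum-of-squares hierarchy in this problem is pointed out in \cite{CMS}.

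The following special case shows what the results look like. The terms are defined in Section \ref{def.section}, and the proof is in Subsection \ref{flavour.section}.

\begin{theorem}\label{flavour.theorem}
For every $d\in\Nat$ there are $s\in\Nat$ and $c>0$ such that the following holds for all large even $p$. Take any relaxation of size at most $p^d$ of the set of $s$-sparse vectors, and any $n$ and $\kappa$ with
$$\log^2p\le\min\{n,1/\kappa^2\}\le p^c .$$
Then there are an $s$-sparse $\beta^0$ and a covariance matrix $\Sigma_0$, with unit diagonal and with $\kappa^2(S)\ge\kappa^2$ for all $|S|\le s$, for which the following is true. If the rows of $X$ are i.i.d.\ ${\cal N}(0,\Sigma_0)$, the unpenalized relaxed least squares estimator satisfies
$$\|X(\hat\beta-\beta^0)\|_2^2\ge c\min\{n,1/\kappa^2\}$$
with probability tending to one as $p\to\infty$.
\end{theorem}

The proofs use several known ideas. We start from a multivariate version of Grigoriev's signed measure for the knapsack problem \cite{Grigoriev}. We analyse it by symmetrization, as in a theorem of Blekherman (see \cite{LPWY}, and also \cite{Potechin}). The step to arbitrary semidefinite programs follows the method of Lee, Raghavendra and Steurer \cite{LRS}, of which we prove the version we need. The final alternative between fitting the noise and shrinking the signal is as in \cite{ZWJ17,Bellec}. The main new ingredient is Lemma \ref{measure.lemma}. It shows that a number of variables not depending on $m$ can appear to fit $m$ noise coordinates at once, with coefficients no larger than the Lasso would need.

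\section{Organization of the paper}

Section \ref{def.section} defines compatibility constants and relaxations, and recalls the upper bounds for the Lasso. The lower bound for general relaxations is in Section \ref{general.section}, and the one for the sum-of-squares hierarchy is in Section \ref{sos.section}. Section \ref{design.section} describes the designs and states the two lemmas behind both bounds. Section \ref{conclusion.section} discusses the scope of the results. The proofs are collected in Section \ref{proofs.section}, and the standard facts they use in Section \ref{tools.section}.

\section{Compatibility constants and relaxations}\label{def.section}

Given a positive semidefinite matrix $\Sigma_0$, we speak of \emph{fixed design} when $X$ is non-random with $X^TX/n=\Sigma_0$, and of \emph{Gaussian design} when the rows of $X$ are i.i.d.\ ${\cal N}(0,\Sigma_0)$. We write $b_S$ and $b_{-S}$ for the restrictions of $b$ to $S$ and to its complement, and $\|b\|_0$ for the number of non-zero entries. The letter $C$ denotes a sufficiently large absolute constant, which may change from one statement to the next.

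\subsection{Compatibility constants}

We use the version in \cite{vdG}, with weight $1/3$.

\begin{definition}
For non-empty $S\subset\{1,\ldots,p\}$,
$$\kappa^2(S):=\min\Bigl\{|S|\,b^T\Sigma_0b:\ \|b_S\|_1-\|b_{-S}\|_1/3=1\Bigr\}.$$
\end{definition}

The following bounds are well known and serve as our benchmark. The second is called the slow rate.

\begin{lemma}\label{lasso.lemma}
Consider fixed design, where $\Sigma_0$ has unit diagonal. Let $S_0\ne\emptyset$ be the support of $\beta^0$. Let $\hat\beta$ minimize $\|Y-Xb\|_2^2+2\lambda\|b\|_1$ with $\lambda=4\sqrt{n\log p}$. With probability at least $1-2/p$,
$$\|X(\hat\beta-\beta^0)\|_2^2\le\min\biggl\{\frac{36|S_0|\log p}{\kappa^2(S_0)},\ 6\|\beta^0\|_1\sqrt{n\log p}\biggr\}.$$
\end{lemma}

\subsection{Relaxations}

The squared loss is an affine function of the pair $(b,bb^T)$. A relaxation replaces the set of these pairs by a larger convex set.

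\begin{definition}\label{relax.definition}
A relaxation of size $N$ of a set ${\cal B}\subset\R^p$ consists of
\begin{itemize}
\item the set ${\cal Z}$ of all positive semidefinite matrices in some affine space of symmetric $N\times N$ matrices;
\item affine maps $Z\mapsto b(Z)\in\R^p$ and $Z\mapsto B(Z)\in\R^{p\times p}$ with $B(Z)\succeq b(Z)b(Z)^T$ on ${\cal Z}$;
\item for each $b\in{\cal B}$, a point $Z_b\in{\cal Z}$ with $b(Z_b)=b$ and $B(Z_b)=bb^T$.
\end{itemize}
\end{definition}

For a quadratic function $Q(b)=b^TAb+v^Tb+v_0$ we put
$$Q[Z]:=\tr(AB(Z))+v^Tb(Z)+v_0 .$$
This is affine in $Z$, and $Q[Z_b]=Q(b)$. If $Q$ is convex, then $Q[Z]\ge Q(b(Z))$ on ${\cal Z}$. In particular,
\begin{equation}\label{monotone.equation}
Q_1\le Q_2\ \mbox{ on }\R^p\quad\Longrightarrow\quad Q_1[Z]\le Q_2[Z]\ \mbox{ on }{\cal Z}.
\end{equation}

Let $L(b):=\|Y-Xb\|_2^2$, and let $\pen$ be an affine function that is non-negative on ${\cal Z}$. A \emph{relaxed least squares estimator} is any $\hat\beta=b(\hat Z)$, where $\hat Z\in{\cal Z}$ satisfies
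\begin{equation}\label{estimator.equation}
L[\hat Z]+\pen(\hat Z)\le\inf_{Z\in{\cal Z}}\bigl\{L[Z]+\pen(Z)\bigr\}+1 .
\end{equation}
The tolerance $1$ makes it unnecessary to assume that the infimum is attained. We call the estimator unpenalized if $\pen=0$.

\begin{condition}\label{pen.condition}
The penalty has excess at most $\bar u$ if for some $\lambda\ge0$
$$\pen(Z)\ge\lambda\|b(Z)\|_1\quad\forall\,Z\in{\cal Z},\qquad
\pen(Z_b)\le\lambda\|b\|_1+\bar u\quad\forall\,b\in{\cal B}.$$
\end{condition}

This allows an $\ell_1$-penalty with any tuning parameter. It also allows further terms, such as an $\ell_0$-penalty or a ridge penalty, as long as they are at most $\bar u$ on ${\cal B}$.

Here are the two extreme examples. The constraints $B\succeq bb^T$ and $|b_j|\le y_j$, with penalty $\lambda\sum_jy_j$, give the Lasso. This relaxation has size $3p+1$ and excess zero. At the other end, write
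$$\begin{pmatrix}1&b^T\\ b&B\end{pmatrix}=\sum_{|S|=s}Z^S,$$
where $Z^S\succeq0$ is supported on the rows and columns in $\{0\}\cup S$. This relaxation has size $(s+1)\binom ps$, and its optimal value is that of best subset selection. The relaxations in \cite{PWE,DCL,AG} and the fixed levels of the sum-of-squares hierarchy have size polynomial in $p$.

\section{A lower bound for general relaxations}\label{general.section}

Let
$${\cal B}(s,R):=\{b\in\R^p:\ \|b\|_0\le s,\ \|b\|_1\le R\}.$$
The integer $q$ in the next theorem controls the pairwise correlations in the design. On first reading one may take $q=2$.

\begin{theorem}\label{general.theorem}
Fix integers $q\ge2$ and $s\ge6q$. There is a constant $c_s>0$ such that the following holds for all sufficiently large multiples $p$ of $q$. Let $n$, $\kappa$ and $R$ be such that
$$M:=\min\Bigl\{n,\ 1/\kappa^2,\ R\sqrt n,\ p^{1/(8s)}\Bigr\}\ge\log^2p .$$
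Take any list of at most $\exp[p^{1/6}]$ relaxations of ${\cal B}(s,R)$, each of size at most $p^{s/(50q)}$. Then there are $\Sigma_0$ and $\beta^0\in{\cal B}(s,R)$ with the following properties.
\begin{itemize}
\item[(i)] The diagonal entries of $\Sigma_0$ are one, its other entries are at most $4/q$ in absolute value, and $\kappa^2(S)\ge\kappa^2$ for all $|S|\le s$.
\item[(ii)] For Gaussian design, and also for a suitable fixed design, with probability at least $1-C\exp[-c_sM]$,
$$\|X(\hat\beta-\beta^0)\|_2^2\ge c_sM$$
for all relaxed least squares estimators $\hat\beta$ that use a relaxation from the list and a penalty with excess at most $c_sM$.
\end{itemize}
\end{theorem}

The bound in (ii) holds simultaneously for all these estimators. The relaxation from the list, the penalty and its tuning parameter may therefore be chosen after seeing $X$ and $Y$, and even $\beta^0$.

Taking $R$ large gives the lower bound $c_s/\kappa^2$, for $\log^2p\le1/\kappa^2\le\min\{n,p^{1/(8s)}\}$. This matches the first bound in Lemma \ref{lasso.lemma} up to a factor of order $\log p$. Taking $\kappa$ small shows that the second bound cannot be improved either.

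\begin{corollary}\label{slow.corollary}
In Theorem \ref{general.theorem}, take $R=1$, $\kappa^2=1/n$ and $n=\lfloor p^{1/(4s)}\rfloor$. Then $\|\beta^0\|_0\le s$ and $\|\beta^0\|_1\le1$, and with probability tending to one all the estimators in (ii) satisfy
$$\|X(\hat\beta-\beta^0)\|_2^2/n\ge c_s/\sqrt n .$$
\end{corollary}

In this setting the rate of the Lasso is at most $\sqrt{\log n/n}$, and that of best subset selection is at most $\log n/n$.

\section{The sum-of-squares hierarchy}\label{sos.section}

Introduce indicators $z_1,\ldots,z_p$ for the selected variables, and consider the constraints
\begin{equation}\label{axioms.equation}
z_j^2-z_j=0,\qquad b_j(1-z_j)=0,\qquad\sum_{j=1}^pz_j-s=0,\qquad(R/s)^2-b_j^2\ge0 .
\end{equation}

\begin{definition}
The relaxation of level $t\ge1$ is the set of linear functionals $\tilde\EE$ on polynomials of degree at most $2t$ in $(b,z)$ with the following properties. We have $\tilde\EE1=1$, and for all polynomials $f$ for which the degree permits,
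$$\tilde\EE f^2\ge0,\qquad\tilde\EE\bigl[f^2((R/s)^2-b_j^2)\bigr]\ge0,\qquad\tilde\EE[fg]=0,$$
where $g$ is the left-hand side of any of the equations in (\ref{axioms.equation}).
\end{definition}

This is a relaxation, of size $p^{{\cal O}(t)}$, of the set of $s$-sparse vectors with $\|b\|_\infty\le R/s$. Its two maps are $\tilde\EE b$ and $\tilde\EE bb^T$. The unpenalized estimator minimizes $\tilde\EE\|Y-Xb\|_2^2$ and returns $\hat\beta=\tilde\EE b$.

\begin{theorem}\label{sos.theorem}
Let $t\ge1$ and $q\ge2$. Let $s$ be a multiple of $6qt$, and $p$ a multiple of $q$. Put $\theta:=(6t)^{-54t}/q$, and suppose that
$$M:=\min\Bigl\{n,\ \frac p{qt},\ \frac{\theta s}{\kappa^2},\ \theta R\sqrt n\Bigr\}\ge Cq^3s\log p .$$
Then there is a matrix $\Sigma_0$ with property (i) of Theorem \ref{general.theorem} for which the following holds. For $\beta^0=0$, for Gaussian design and also for a suitable fixed design, with probability at least $1-C\exp[-M/C]$ every unpenalized estimator of level $t$ satisfies
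$$\|X(\hat\beta-\beta^0)\|_2^2\ge M/C .$$
\end{theorem}

For fixed $t$ and $q$ this recovers the term $s/\kappa^2$ of Lemma \ref{lasso.lemma}, including its dependence on $s$. Alternatively, take $q=2$ and $t=s/12$, with $\kappa$ small and $R$ large.

\begin{corollary}\label{sos.corollary}
Let $s$ be a multiple of $12$, let $p$ be even, and suppose that $\min\{n,p/s\}\ge Cs\log p$. For $R$ large enough there is a Gaussian design for which the estimator of level $s/12$ has prediction error at least $\min\{n,p/s\}/C$ at $\beta^0=0$, with probability at least $1-C\exp[-\min\{n,p/s\}/C]$.
\end{corollary}

Thus, for $s=p^{o(1)}$, this estimator needs $p^{1-o(1)}$ observations to make the average prediction error small. That is nearly as many as ordinary least squares needs.

\section{The designs and their spurious points}\label{design.section}

\subsection{The designs}\label{construction.section}

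Let $q\ge2$, $\kappa^2\le1/(4q)$, and let $m$ be an integer with
\begin{equation}\label{m.equation}
Cq^3s\log p\le m\le n/48 .
\end{equation}
Split the variables into $P:=p/q$ groups, and index them by pairs $(g,l)$ with $g\le P$ and $l\le q$. Each group gets a \emph{label} $\phi(g)$ in
$$\Omega:=\{\pm e_1,\ldots,\pm e_m\}\subset\R^m .$$
Let $v_1,\ldots,v_q\in\R^q$ be unit vectors with sum zero and pairwise inner products $-1/(q-1)$. By Lemma \ref{rip.lemma}, there are unit vectors $\psi_1,\ldots,\psi_P\in\R^{\lfloor m/q\rfloor}$ whose pairwise inner products are at most $1/q$ in absolute value. We regard $\psi_g\otimes v_l$ as a vector in $\R^m$. By the same lemma, there is an $m\times p$ matrix $\Phi$ with unit columns such that
\begin{equation}\label{rip.equation}
0.9\|b\|_2\le\|\Phi b\|_2\le1.1\|b\|_2\quad\mbox{whenever }\|b\|_0\le101s .
\end{equation}
Let $\Gamma$ be the $3m\times p$ matrix with columns
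$$\Gamma_{(g,l)}:=\Bigl(\phi(g)/\sqrt q,\ \ \sqrt{1-1/q-4\kappa^2}\ \psi_g\otimes v_l,\ \ 2\kappa\,\Phi_{(g,l)}\Bigr).$$
We take
$$\Sigma_0:=\Gamma^T\Gamma,\qquad X:=\sqrt n\,U\Gamma .$$
For fixed design, $U\in\R^{n\times3m}$ has orthonormal columns. For Gaussian design, it has i.i.d.\ ${\cal N}(0,1/n)$ entries.

\begin{lemma}\label{design.lemma}
For every choice of labels, $\Sigma_0$ has property (i) of Theorem \ref{general.theorem}.
\end{lemma}

\subsection{Spurious points}

Put $a:=2^{-7}$. For $u\in\{\pm1\}^m$ define the quadratic function
$$\Delta_u(b):=\|\sqrt n\,\Gamma b-(au,0,0)\|_2^2 .$$
We call $Z\in{\cal Z}$ \emph{spurious for $u$} if $\Delta_u[Z]\le2^{-10}a^2m$. An $s$-sparse vector reaches at most $s$ of the first $m$ coordinates, so it has $\Delta_u(b)\ge a^2(m-s)$. A spurious point appears to reach all of them, and can be used to fit the noise.

For a collection $I$ of groups, let ${\bf 1}_I\in\{0,1\}^p$ be the indicator of their union. Since $\sum_lv_l=0$, for every $\delta>0$ we have
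\begin{equation}\label{Delta.equation}
\Delta_u(\Lambda{\bf 1}_I)=\frac{a^2}{4\delta^2}\biggl(\Bigl\|\sum_{g\in I}\phi(g)-2\delta u\Bigr\|_2^2+\frac{4\kappa^2}q\|\Phi{\bf 1}_I\|_2^2\biggr),
\qquad\Lambda:=\frac a{2\delta\sqrt{qn}} .
\end{equation}
We will obtain spurious points as \emph{signed} averages of the points $Z_{\Lambda{\bf 1}_I}$. The weights come from the next lemma. From now on,
$$K:=6t,\qquad\tau:=K^{-3K}.$$
A function of several variables has \emph{order} at most $t$ if it is a sum of functions that each depend on at most $t$ of the variables. For a signed measure $\mu$ we write $\mu[f]:=\sum_\omega\mu(\omega)f(\omega)$.

\begin{lemma}\label{measure.lemma}
Let $t,m\ge1$, $u\in\{\pm1\}^m$ and $\delta:=\tau/m$. There is a signed measure $\mu$ on $\Omega^K$ such that
\begin{itemize}
\item[(a)] $\mu[1]=1$ and $\sum_\omega|\mu(\omega)|\le6^K$;
\item[(b)] $\mu\bigl[\|\omega_1+\cdots+\omega_K-2\delta u\|_2^2\bigr]=0$;
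\item[(c)] $\mu[f^2]\ge0$ for all $f$ of order at most $t$.
\end{itemize}
\end{lemma}

Here $K$ does not depend on $m$, and $\delta$ is of order $1/m$. The second fact is what makes our bounds tight in $\kappa$ and $R$.

Property (c) suffices for the sum-of-squares hierarchy. For a general relaxation we choose the labels at random. A small semidefinite program then behaves as if it could only use functions of order $t$.

\begin{lemma}\label{lift.lemma}
Fix $t\ge1$, and let $P$ be sufficiently large. Let $m\le P^{1/(8K)}$, $N\le P^{t/4}$, $u\in\{\pm1\}^m$ and $\delta:=\tau/m$. For each $K$-tuple $I$ of distinct elements of $\{1,\ldots,P\}$, let $Z_I$ be a non-random positive semidefinite $N\times N$ matrix. Let $\phi(1),\ldots,\phi(P)$ be independent and uniform on $\Omega$. With probability at least $1-\exp[-P^{1/5}]$ there are real numbers $\gamma_I$ such that
$$\sum_I\gamma_I=1,\qquad\sum_I|\gamma_I|\le7^K,\qquad\sum_I\gamma_IZ_I\succeq0,$$
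and
$$\sum_I\gamma_I\Bigl\|\sum_{g\in I}\phi(g)-2\delta u\Bigr\|_2^2\le P^{-1/9}.$$
\end{lemma}

\section{Conclusion}\label{conclusion.section}

The compatibility constant is not a peculiarity of the $\ell_1$-penalty. In the worst case it enters the prediction error of every relaxation considered here, with the same power as for the Lasso. To remove it, the size of the relaxation has to be a fixed power of the cost of exhaustive search.

We have not proved a lower bound for all polynomial-time estimators. In Theorem \ref{general.theorem} the feasible set depends on the data only through the choice from a list, that is, through about $p^{1/6}$ bits. Procedures that build new features from the design, as in \cite{KKMR23,CMS}, are not covered, and we do not claim that our designs are hard for them. The results say that tightening a generic relaxation cannot take the place of such adaptation. We have also not treated penalties with large excess, or non-linear post-processing of the relaxed solution. Finally, we do not know whether the term $p^{1/(8s)}$ in Theorem \ref{general.theorem} can be replaced by a fixed power of $p$.

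\section{Proofs}\label{proofs.section}

\subsection{Proofs of Lemmas \ref{lasso.lemma} and \ref{design.lemma}}

{\bf Proof of Lemma \ref{lasso.lemma}.} By the union bound, $\|X^T\epsilon\|_\infty\le\lambda/2$ with probability at least $1-2/p$. On this event the KKT conditions give, for $d:=\hat\beta-\beta^0$,
$$\|Xd\|_2^2\le\lambda\|d\|_1/2+\lambda\|\beta^0\|_1-\lambda\|\hat\beta\|_1 .$$
The right-hand side is at most $3\lambda\|\beta^0\|_1/2$. It is also at most
$$\frac{3\lambda}2\Bigl(\|d_{S_0}\|_1-\|d_{-S_0}\|_1/3\Bigr)\le\frac{3\lambda}2\cdot\frac{\sqrt{|S_0|}\,\|Xd\|_2}{\sqrt n\,\kappa(S_0)} .$$
Both bounds follow. \eop

{\bf Proof of Lemma \ref{design.lemma}.} The columns of $\Gamma$ have length one. The three blocks contribute at most $1/q$, $1/(q-1)\le2/q$ and $4\kappa^2\le1/q$ to the absolute inner product of two different columns.

Let $|S|\le s$ and $\|b_S\|_1-\|b_{-S}\|_1/3=1$. Then $\|b_S\|_2\ge1/\sqrt{|S|}$ and $\|b_{-S}\|_1\le3\sqrt s\|b_S\|_2$. Order the indices outside $S$ by decreasing $|b_j|$, and split them into consecutive blocks $S_1,S_2,\ldots$ of size $100s$, the last one possibly smaller. Each entry in a block is at most the average absolute entry of the previous block. Therefore
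$$\sum_{i\ge2}\|b_{S_i}\|_2\le\|b_{-S}\|_1/\sqrt{100s}\le0.3\|b_S\|_2 .$$
By (\ref{rip.equation}), $\|\Phi b\|_2\ge0.9\|b_{S\cup S_1}\|_2-0.33\|b_S\|_2\ge\|b_S\|_2/2$. Hence
$$|S|\,b^T\Sigma_0b\ge4\kappa^2|S|\,\|\Phi b\|_2^2\ge\kappa^2 .$$
\eop

\subsection{Proof of Lemma \ref{measure.lemma}}

The measure describes drawing $K$ labels without replacement from an urn in which the numbers of balls are not integers. We first reduce (c) to inequalities for the content of the urn. We then choose the content at random so that these inequalities hold.

\subsubsection{Urns with real content}

For $x\in\R$ let $(x)_i:=x(x-1)\cdots(x-i+1)$, with $(x)_0:=1$. For a real vector $\nu$ and a vector $\alpha$ of non-negative integers, put
$$|\alpha|:=\sum_x\alpha_x,\qquad(\nu)_\alpha:=\prod_x(\nu_x)_{\alpha_x},\qquad\binom\nu\alpha:=\prod_x\frac{(\nu_x)_{\alpha_x}}{\alpha_x!} .$$

\begin{lemma}\label{interpol.lemma}
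Suppose that the entries of $\nu$ sum to a non-negative integer $k$. Then for every polynomial $g$ of degree at most $k$,
$$g(\nu)=\sum_{|\alpha|=k}\binom\nu\alpha g(\alpha).$$
\end{lemma}

{\bf Proof of Lemma \ref{interpol.lemma}.} It suffices to take $g(\nu)=\binom\nu\gamma$ with $|\gamma|\le k$. We have $\binom\nu\alpha\binom\alpha\gamma=\binom\nu\gamma\binom{\nu-\gamma}{\alpha-\gamma}$ for $\alpha\ge\gamma$, and $\binom\alpha\gamma=0$ otherwise. By Vandermonde's identity, the sum of $\binom{\nu-\gamma}{\alpha-\gamma}$ over $\alpha\ge\gamma$ with $|\alpha|=k$ equals $\binom{k-|\gamma|}{k-|\gamma|}=1$. \eop

For $\omega\in\Omega^k$ let $\alpha(\omega)$ be its histogram, so that $\alpha_x(\omega)=\#\{i:\omega_i=x\}$. For $\nu\in\R^\Omega$ with sum $k$, define
$$\mu_\nu(\omega):=(\nu)_{\alpha(\omega)}/k!,\qquad\omega\in\Omega^k .$$
This signed measure is invariant under permutations of the coordinates. It gives mass $\binom\nu\alpha$ to the set of sequences with histogram $\alpha$. By Lemma \ref{interpol.lemma},
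\begin{equation}\label{hist.equation}
\mu_\nu[g(\alpha(\omega))]=g(\nu)\quad\mbox{for polynomials $g$ of degree at most $k$}.
\end{equation}

\subsubsection{Symmetrization}

\begin{lemma}\label{sym.lemma}
Let $k\ge2t\ge0$, and let $f:\Omega^k\to\R$ have order at most $t$. There are polynomials $S_\alpha$, each a sum of squares of polynomials of degree at most $t$, such that for all $\nu$ with sum $k$
$$\mu_\nu[f^2]=\sum_{|\alpha|\le2t}(\nu)_\alpha S_\alpha(\nu).$$
\end{lemma}

{\bf Proof of Lemma \ref{sym.lemma}.} We use induction on $t$. For $t=0$ the function $f$ is constant and the claim follows from $\mu_\nu[1]=1$.

Let $t\ge1$, and let $\bar f$ be the average of $f$ over all permutations of the coordinates. Then $\bar f=g(\alpha(\omega))$ for a polynomial $g$ of degree at most $t$. Indeed, the average of the indicator that $j$ given coordinates take given values is a constant times $(\alpha(\omega))_\gamma$, for some $\gamma$ with $|\gamma|=j$. By permutation invariance and (\ref{hist.equation}),
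$$\mu_\nu[f\bar f]=\mu_\nu[\bar f^2]=g(\nu)^2 .$$

Let $\sigma_{ij}$ be the operator on functions that exchanges coordinates $i$ and $j$, and let ${\cal L}:=\sum_{i<j}({\rm Id}-\sigma_{ij})$. With respect to counting measure, ${\cal L}$ is symmetric and positive semidefinite. Its kernel consists of the symmetric functions. Choose a polynomial $\chi$ with $\chi(x)=(2x)^{-1/2}$ at all non-zero eigenvalues of ${\cal L}$, and put $f':=\chi({\cal L})f$. Then $f'$ has order at most $t$, and $2{\cal L}\chi({\cal L})^2f=f-\bar f$.

Each $\sigma_{ij}$ is also self-adjoint for the bilinear form $(f_1,f_2)\mapsto\mu_\nu[f_1f_2]$. Therefore
$$\sum_{i<j}\mu_\nu\bigl[(f'-\sigma_{ij}f')^2\bigr]=2\mu_\nu[f'{\cal L}f']=\mu_\nu[f(f-\bar f)]=\mu_\nu[f^2]-g(\nu)^2 .$$
In $f'-\sigma_{ij}f'$, the terms involving neither coordinate $i$ nor coordinate $j$ cancel. Fixing $\omega_i=x$ and $\omega_j=y$ therefore leaves a function $f_{ijxy}$ on $\Omega^{k-2}$ of order at most $t-1$. With $\gamma=\gamma(x,y)$ the histogram of $(x,y)$,
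$$\mu_\nu\bigl[(f'-\sigma_{ij}f')^2\bigr]=\sum_{x,y\in\Omega}\frac{(\nu)_\gamma}{k(k-1)}\,\mu_{\nu-\gamma}[f_{ijxy}^2].$$
Apply the induction hypothesis to each $f_{ijxy}$, and use $(\nu)_\gamma(\nu-\gamma)_\alpha=(\nu)_{\gamma+\alpha}$. \eop

\subsubsection{Choice of the content}

Let ${\cal H}$ be the set of vectors $h$ of $m$ non-negative integers with $|h|=3t$. For $h\in{\cal H}$ define a weight and a content by
$$w(h):=m^{-|\supp h|},\qquad\nu_{e_j}(h):=h_j+\delta u_j,\qquad\nu_{-e_j}(h):=h_j-\delta u_j .$$
The entries of $\nu(h)$ sum to $K$, and $\sum_{x\in\Omega}\nu_x(h)\,x=2\delta u$.

\begin{lemma}\label{positive.lemma}
For all $\alpha$ with $|\alpha|\le2t$ and all polynomials $g$ on $\R^m$ of degree at most $t$,
$$\sum_{h\in{\cal H}}w(h)\,(\nu(h))_\alpha\,g(h)^2\ge0 .$$
\end{lemma}

{\bf Proof of Lemma \ref{positive.lemma}.} Put $y_j:=\max\{\alpha_{e_j},\alpha_{-e_j}\}$, so that $|y|\le2t$. Define
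$${\cal H}_+:=\{h\in{\cal H}:h\ge y\},\qquad V:=\sum_{h\in{\cal H}_+}w(h)g(h)^2,\qquad A(h):=\supp h\cup\supp y .$$
The product $(\nu(h))_\alpha$ has at most $2t$ factors, each at most $K$ in absolute value.

For $h\in{\cal H}_+$ all factors are at least $1-\delta\ge1/2$. These $h$ contribute at least $4^{-t}V$ to the sum.

For $h\notin{\cal H}_+$, each $j$ with $h_j<y_j$ gives a factor $\pm\delta=\pm\tau/m$. There is at least one such $j$, and every $j\in\supp y\setminus\supp h$ is one. Hence these $h$ contribute, in absolute value, at most
\begin{equation}\label{negative.equation}
\tau K^{2t}\sum_{h\in{\cal H}}m^{-|A(h)|}g(h)^2 .
\end{equation}

We bound this by a multiple of $V$. The entries of $h-y$ sum to $3t-|y|\ge t$. Lemma \ref{interpol.lemma}, applied to $g(y+\cdot)$, gives
$$g(h)=\sum_{h'\in{\cal H}_+}\binom{h-y}{h'-y}g(h').$$
For an integer $x$ we have $|(x)_i/i!|\le|x|^i$. So the coefficients are at most $K^{3t}$ in absolute value, and they vanish unless $\supp h'\subset A(h)$. Moreover $|A(h)|\le K$, and a set of size at most $K$ supports at most $K^{3t}$ elements of ${\cal H}$. By the Cauchy--Schwarz inequality,
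$$g(h)^2\le K^{9t}\sum_{h'\in{\cal H}_+:\ \supp h'\subset A(h)}g(h')^2 .$$
Now fix $h'$. At most $m^i/i!$ sets arise by adding $i$ elements to $\supp h'$, and each of them equals $A(h)$ for at most $K^{3t}$ vectors $h$. Thus
$$\sum_{h:\ A(h)\supset\supp h'}m^{-|A(h)|}\le K^{3t}w(h')\sum_{i\ge0}\frac1{i!}\le3K^{3t}w(h').$$
It follows that (\ref{negative.equation}) is at most $3\tau K^{14t}V=3K^{-4t}V\le4^{-t}V$. \eop

\subsubsection{Collecting the pieces}

Let
$$\mu:=\sum_{h\in{\cal H}}w(h)\mu_{\nu(h)}\Big/\sum_{h\in{\cal H}}w(h).$$
Equation (\ref{hist.equation}) gives $\mu[1]=1$. It also gives (b), because the function in (b) is a quadratic polynomial in the histogram that vanishes at each $\nu(h)$. Since $\nu(h)$ is affine in $h$, (c) follows from Lemmas \ref{sym.lemma} and \ref{positive.lemma}.

For the remaining part of (a), let $\nu=\nu(h)$ and write
$$K!\,\mu_\nu(\omega)=\prod_{i=1}^K\bigl(\nu_{\omega_i}-\#\{j<i:\omega_j=\omega_i\}\bigr).$$
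Given $\omega_1,\ldots,\omega_{i-1}$, the absolute values of the $i$-th factor sum over $\omega_i$ to at most $\|\nu\|_1+i-1\le(K+2\tau)+(K-1)\le2K$. Hence $\sum_\omega|\mu_\nu(\omega)|\le(2K)^K/K!\le6^K$. \eop

\subsection{Proof of Lemma \ref{lift.lemma}}

Let $\mu$ be as in Lemma \ref{measure.lemma}. Let $D:=(2m)^K\mu$ be its density with respect to the uniform distribution on $\Omega^K$. Then
$$|D|\le D_\infty:=(12m)^K\le12^KP^{1/8}.$$
Write $\phi_I\in\Omega^K$ for the labels of the tuple $I$. We will show that the average of the matrices $Z_I$ with weights $D(\phi_I)$ is nearly positive semidefinite. In this subsection $\|\cdot\|$ is the Frobenius norm, and $\EE$ is expectation over the labels.

\subsubsection{Normalization}

Let $\bar Z$ be the average of all $Z_I$. Its range contains the range of each $Z_I$, so we may restrict to that range. Put $A_I:=\bar Z^{-1/2}Z_I\bar Z^{-1/2}$. These matrices average to the identity. (If $\bar Z=0$, only Subsection \ref{weights.section} is needed.)

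By Markov's inequality, ${\cal I}:=\{I:\tr A_I\le2N\}$ contains at least half of the tuples. We write $\ave$ for the average over ${\cal I}$. Then $\ave A_I\preceq2\,{\rm Id}$, so the eigenvalues of the random matrix
$$H:=\frac1{2D_\infty}\ave\bigl(D(\phi_I)A_I\bigr)$$
lie in $[-1,1]$.

\subsubsection{A trace inequality}

Put $\ell:=\lceil P^{1/2}\rceil$, $\eta:=P^{-1/4}$ and $G:=({\rm Id}-H)^\ell$. We claim that for $P$ large
\begin{equation}\label{trace.equation}
\EE\tr(GHG)\ge-\eta\,\EE\|G\|^2 .
\end{equation}
As functions of the labels, the entries of $G$ have order at most $\ell K$. Let $G=\sum_{|J|\le\ell K}G_J$ be the Hoeffding decomposition (Lemma \ref{product.lemma}). For a tuple $I$, define
$$G_I^{\rm high}:=\sum_{J:\ |J\cap I|>t}G_J,\qquad G_I^{\rm low}:=G-G_I^{\rm high},$$
$$x_I^2:=\EE\|A_I^{1/2}G_I^{\rm high}\|^2,\qquad y_I^2:=\EE\|A_I^{1/2}G\|^2 .$$
Given the labels outside $I$, the entries of $A_I^{1/2}G_I^{\rm low}$ have order at most $t$ in $\phi_I$. By Lemma \ref{measure.lemma}(c),
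$$\EE\,D(\phi_I)\|A_I^{1/2}G_I^{\rm low}\|^2\ge0 .$$
By orthogonality, $\EE\|A_I^{1/2}G_I^{\rm low}\|^2\le y_I^2$. Also,
$$\|A_I^{1/2}G\|^2-\|A_I^{1/2}G_I^{\rm low}\|^2=\bigl\langle A_I^{1/2}G_I^{\rm high},\ A_I^{1/2}(G+G_I^{\rm low})\bigr\rangle .$$
The Cauchy--Schwarz inequality now gives $\EE\,D(\phi_I)\|A_I^{1/2}G\|^2\ge-2D_\infty x_Iy_I$. Averaging over ${\cal I}$,
$$\EE\tr(GHG)\ge-(\ave x_I^2)^{1/2}(\ave y_I^2)^{1/2}.$$

We have $\ave y_I^2\le2\EE\|G\|^2$. For a set $J$ with $|J|\le\ell K$, the fraction of all tuples with $|J\cap I|>t$ is at most
$$\binom K{t+1}\Bigl(\frac{\ell K}P\Bigr)^{t+1}\le\pi:=\Bigl(\frac{2K^2}{\sqrt P}\Bigr)^{t+1}.$$
Within ${\cal I}$ this fraction is at most $2\pi$, and there $A_I\preceq2N\,{\rm Id}$. By orthogonality again, $\ave x_I^2\le4N\pi\,\EE\|G\|^2$. Finally,
$$8N\pi\le8(2K^2)^{t+1}P^{-t/4-1/2}\le\eta^2$$
for $P$ large. This proves (\ref{trace.equation}).

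\subsubsection{The smallest eigenvalue}

In terms of the eigenvalues $\xi_i$ of $H$, inequality (\ref{trace.equation}) reads
$$\EE\sum_i(\xi_i+\eta)(1-\xi_i)^{2\ell}\ge0 .$$
There are at most $N$ terms, and each is at most $2(1+\eta)^{2\ell}$. If $\min_i\xi_i\le-2\eta$, one of them is at most $-\eta(1+2\eta)^{2\ell}$. Therefore
$$\PP\Bigl(\min_i\xi_i\le-2\eta\Bigr)\le\frac{2N}\eta\Bigl(\frac{1+\eta}{1+2\eta}\Bigr)^{2\ell}\le\frac{2N}\eta\exp[-\eta\ell]\le\exp[-P^{1/4}/2]$$
for $P$ large. Outside this event,
\begin{equation}\label{almost.equation}
\ave\bigl(D(\phi_I)Z_I\bigr)+\rho\bar Z\succeq0,\qquad\rho:=4\eta D_\infty\le4\cdot12^KP^{-1/8}.
\end{equation}

\subsubsection{The weights}\label{weights.section}

Let $F(\omega):=\|\omega_1+\cdots+\omega_K-2\delta u\|_2^2$, so that $0\le F\le(K+1)^2$. By Lemma \ref{measure.lemma}, the three averages
$$\ave D(\phi_I),\qquad\ave|D(\phi_I)|,\qquad\ave D(\phi_I)F(\phi_I)$$
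have expectations $1$, at most $6^K$, and $0$. Each group occurs in at most a fraction $2K/P$ of the tuples in ${\cal I}$. Changing one label therefore changes each average by at most $4K(K+1)^2D_\infty/P$. By Lemma \ref{product.lemma}, all three are within $P^{-1/8}$ of their expectations, except with probability at most $6\exp[-c\sqrt P]$, where $c>0$ depends only on $t$.

On the intersection of this event with (\ref{almost.equation}), let $\gamma_I$ be the coefficient of $Z_I$ in
$$\frac{\ave\bigl(D(\phi_I)Z_I\bigr)+\rho\bar Z}{\ave D(\phi_I)+\rho}.$$
The denominator is $1+{\cal O}(P^{-1/8})$. The coefficients sum to one and the matrix is positive semidefinite. Moreover, $\sum_I|\gamma_I|\le6^K+{\cal O}(P^{-1/8})$ and $\sum_I\gamma_IF(\phi_I)={\cal O}(P^{-1/8})$, with constants depending only on $t$. The lemma follows for $P$ large. \eop

\subsection{From spurious points to prediction error}\label{overfit.section}

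We work with a design from Subsection \ref{construction.section}.

\subsubsection{Random part}

Let $\Pi$ be the projection on the column space of $U$. For $\zeta\in\R^{3m}$ let $\zeta'$ consist of its first $m$ coordinates. Let ${\cal T}$ be the event that
$$\mbox{the singular values of $U$ lie in $[1/2,2]$},\qquad\|\Pi\epsilon\|_2\le1.9\sqrt m,\qquad\|(U^T\epsilon)'\|_1\ge m/3 .$$

\begin{lemma}\label{T.lemma}
For both types of design, $\PP({\cal T})\ge1-C\exp[-m/C]$.
\end{lemma}

{\bf Proof of Lemma \ref{T.lemma}.} We apply Lemma \ref{gauss.lemma}. The first requirement is trivial for fixed design. For Gaussian design it follows from $3m\le n/16$. For the second, given $U$, the variable $\|\Pi\epsilon\|_2^2$ is chi-squared with $3m$ degrees of freedom, and $\sqrt3<1.9$. For the third, $(U^T\epsilon)'$ is standard Gaussian for fixed design. For Gaussian design it is $\|\epsilon\|_2/\sqrt n$ times a standard Gaussian vector. With the required probability, this factor is at least $1/2$, and the standard Gaussian vector has $\ell_1$-norm at least $2m/3$, since $2/3<\sqrt{2/\pi}$. \eop

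\subsubsection{Deterministic part}

\begin{lemma}\label{overfit.lemma}
Suppose that ${\cal T}$ holds and that $\|X\beta^0\|_2\le2^{-14}\sqrt m$. Suppose that for each $u\in\{\pm1\}^m$ there is a point $Z^u\in{\cal Z}$ that is spurious for $u$ and has $\pen(Z^u)\le am/32$. Then every relaxed least squares estimator satisfies
$$\|X\hat\beta\|_2\ge2^{-13}\sqrt m .$$
\end{lemma}

{\bf Proof of Lemma \ref{overfit.lemma}.} Let $\zeta:=U^TY$. The assumptions give
$$\|\Pi Y\|_2\le2\sqrt m,\qquad\|\zeta\|_2\le4\sqrt m,\qquad\|\zeta'\|_1\ge m/4 .$$
Let $u$ be the vector of signs of $\zeta'$, and let $v:=(au,0,0)$. For $b\in\R^p$ put $x:=\sqrt n\,\Gamma b$, so that $\Delta_u(b)=\|x-v\|_2^2$. Then
\begin{eqnarray*}
L(b)-\|Y\|_2^2&=&\|Ux\|_2^2-2\zeta^Tv-2\zeta^T(x-v)\\
&\le&8a^2m+8\Delta_u(b)-am/2+8\sqrt{m\Delta_u(b)}\\
&\le&8a^2m+8\Delta_u(b)-3am/8+(128/a)\Delta_u(b).
\end{eqnarray*}
The outer inequality is between quadratic functions of $b$, so (\ref{monotone.equation}) applies. With $\Delta_u[Z^u]\le2^{-10}a^2m$ and $16a=1/8$, we find
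$$L[Z^u]-\|Y\|_2^2\le16a^2m-3am/8+am/8=-am/8 .$$
By (\ref{m.equation}) we have $1\le am/32$. Since the penalty is non-negative, (\ref{estimator.equation}) gives
$$L(\hat\beta)\le L[\hat Z]\le\|Y\|_2^2-am/16 .$$
Hence $am/16\le2Y^TX\hat\beta\le2\|\Pi Y\|_2\|X\hat\beta\|_2\le4\sqrt m\,\|X\hat\beta\|_2$. \eop

\subsection{Proof of Theorem \ref{general.theorem}}

\subsubsection{Choice of the design}

Let $t:=\lfloor s/(6q)\rfloor$. Then $t\ge s/(12q)$ and $qK\le s$. Choose $c_1\in(0,1/48]$, depending only on $s$, so small that
\begin{equation}\label{c1.equation}
2c_1K7^K/\tau^2\le2^{-11},\qquad2^{20}\,7^Ks\sqrt{c_1}/\tau\le a/64 .
\end{equation}
Put $m:=\lfloor c_1M\rfloor$. Since $c_1/m\ge1/M\ge\kappa^2$, it suffices to prove (i) with $c_1/m$ in place of $\kappa^2$. We therefore use the construction of Subsection \ref{construction.section} with
$$\kappa^2=c_1/m,$$
keeping the value of $M$ unchanged. For $p$ large, (\ref{m.equation}) holds and $\kappa^2\le1/(4q)$. So (i) follows from Lemma \ref{design.lemma}. Also $m\le P^{1/(8K)}$ and $p^{s/(50q)}\le P^{t/4}$ for $p$ large.

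Let $\delta:=\tau/m$, and let $\Lambda$ be as in (\ref{Delta.equation}). For a $K$-tuple $I$ of distinct groups, $\Lambda{\bf 1}_I$ has $qK\le s$ non-zero entries, and
\begin{equation}\label{l1.equation}
\|\Lambda{\bf 1}_I\|_1\le\frac{sm}{\tau\sqrt n}\le\frac{sc_1R}\tau\le R .
\end{equation}
Thus each relaxation in the list has points $Z_I:=Z_{\Lambda{\bf 1}_I}$. These do not depend on the labels.

Apply Lemma \ref{lift.lemma} to each relaxation in the list and each $u\in\{\pm1\}^m$. For $p$ large, the total probability of failure is at most
$$2^m\exp[p^{1/6}-P^{1/5}]\le1/3 .$$
The probability that no group has label $-\phi(1)$ is $(1-1/(2m))^{P-1}\le1/3$. We fix labels for which all these applications succeed and some group $g_0$ has $\phi(g_0)=-\phi(1)$.

For each relaxation and each $u$, put $Z^u:=\sum_I\gamma_IZ_I$. This matrix is positive semidefinite and is an affine combination of points of ${\cal Z}$. So it lies in ${\cal Z}$. By (\ref{rip.equation}), $\|\Phi{\bf 1}_I\|_2^2\le2qK$. Equation (\ref{Delta.equation}) then gives
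$$\Delta_u[Z^u]=\sum_I\gamma_I\Delta_u(\Lambda{\bf 1}_I)\le a^2m\biggl(\frac{mP^{-1/9}}{4\tau^2}+\frac{2c_1K7^K}{\tau^2}\biggr)\le2^{-10}a^2m$$
for $p$ large, by (\ref{c1.equation}) and because $m\le P^{1/48}$. Hence $Z^u$ is spurious for $u$.

\subsubsection{Choice of $\beta^0$}

Let $\beta^0$ be the positive multiple of ${\bf 1}_{\{1,g_0\}}$ for which $\sqrt n\|\Gamma\beta^0\|_2=2^{-15}\sqrt m$. The two labels cancel, so
$$\Gamma\beta^0=(0,0,2\kappa\Phi\beta^0).$$
The vector $\beta^0$ has $2q\le s$ non-zero entries. By (\ref{rip.equation}) and (\ref{c1.equation}),
$$\|\beta^0\|_1\le\sqrt s\,\|\beta^0\|_2\le\frac{\sqrt{sm}}{\kappa\sqrt n}=\frac{\sqrt s\,m}{\sqrt{c_1n}}\le\sqrt{sc_1}\,R\le R .$$
On ${\cal T}$ we have $\|X\beta^0\|_2\le2^{-14}\sqrt m$.

\subsubsection{Collecting the pieces}

For $p$ large, $m\ge c_1M/2$. We can therefore choose $c_s$ so small that $7^Kc_sM\le am/64$, $c_sM\le2^{-34}m$ and $c_sM\le m/C$, with $C$ as in Lemma \ref{T.lemma}.

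Suppose that ${\cal T}$ holds, and that some estimator in (ii) has
\begin{equation}\label{contra.equation}
\|X(\hat\beta-\beta^0)\|_2<2^{-17}\sqrt m .
\end{equation}
Let $\lambda$ be the constant of Condition \ref{pen.condition} for its penalty. We first show that $\lambda$ is small. By (\ref{contra.equation}), $\sqrt n\|\Gamma(\hat\beta-\beta^0)\|_2\le2^{-16}\sqrt m$. Looking at the third block of $\Gamma$, we get $2\kappa\sqrt n\|\Phi\hat\beta\|_2\ge2^{-16}\sqrt m$. As $\Phi$ has unit columns,
$$\|\hat\beta\|_1\ge\|\Phi\hat\beta\|_2\ge2^{-17}m/\sqrt{c_1n}.$$
On the other hand, $L[\hat Z]\ge L(\hat\beta)\ge\|Y\|_2^2-\|\Pi Y\|_2^2$. Comparing $\hat Z$ with $Z_0$, the point for $b=0$, in (\ref{estimator.equation}) gives
$$\lambda\|\hat\beta\|_1\le\pen(\hat Z)\le\|\Pi Y\|_2^2+c_sM+1\le5m .$$
Hence $\lambda\le2^{20}\sqrt{c_1n}$.

Since the penalty is affine and non-negative, Condition \ref{pen.condition}, (\ref{l1.equation}) and (\ref{c1.equation}) now give, for every $u$,
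$$\pen(Z^u)=\sum_I\gamma_I\pen(Z_I)\le7^K\Bigl(\frac{\lambda sm}{\tau\sqrt n}+c_sM\Bigr)\le\frac{am}{32}.$$
By Lemma \ref{overfit.lemma}, $\|X(\hat\beta-\beta^0)\|_2\ge(2^{-13}-2^{-14})\sqrt m$. This contradicts (\ref{contra.equation}). So on ${\cal T}$ all the estimators have prediction error at least $2^{-34}m\ge c_sM$. Lemma \ref{T.lemma} completes the proof. \eop

\subsection{Proof of Theorem \ref{sos.theorem}}

\subsubsection{Choice of the design}

Put $r:=s/(qK)$, $m_0:=\lfloor M/(48r)\rfloor$ and $m:=rm_0$. Then $M/96\le m\le M/48$, so (\ref{m.equation}) holds. Note that $\theta=K^{-9K}/q$. From $M\ge s$ we get $\kappa^2\le\theta\le1/(4q)$.

Split the $m$ coordinates into $r$ blocks of size $m_0$, and let $\Omega_i$ be the set of the $2m_0$ labels in block $i$. For each triple $(i,k,x)$ with $i\le r$, $k\le K$ and $x\in\Omega_i$, reserve one group and give it the label $x$. This uses $2Km\le tM/4\le P$ groups. The other groups get arbitrary labels. Property (i) follows from Lemma \ref{design.lemma}.

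\subsubsection{The spurious points}

Fix $u\in\{\pm1\}^m$, and put $\delta:=\tau/m_0$. Let $\mu_i$ be the signed measure on $\Omega_i^K$ given by Lemma \ref{measure.lemma} for block $i$ of $u$. Let $\mu:=\mu_1\otimes\cdots\otimes\mu_r$.

A point $\omega=(\omega_{i,k})$ of the product space selects the $rK$ groups $(i,k,\omega_{i,k})$. Let $z(\omega)$ be the indicator of their union, and let $b(\omega):=\Lambda z(\omega)$, with $\Lambda$ as in (\ref{Delta.equation}). Define
$$\tilde\EE f:=\mu\bigl[f(b(\omega),z(\omega))\bigr].$$

We check that $\tilde\EE$ belongs to the relaxation of level $t$. Clearly $\tilde\EE1=1$, and the equations in (\ref{axioms.equation}) hold for every $\omega$. Each $z_j$ depends on at most one coordinate of $\omega$. So a polynomial $f$ of degree at most $t$ gives a function in the tensor product, over $i$, of the spaces of functions of order at most $t$ on $\Omega_i^K$. A tensor product of positive semidefinite forms is positive semidefinite. Hence $\tilde\EE f^2\ge0$. Next,
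$$s\Lambda=\frac{a\sqrt q\,Km}{2\tau\sqrt n}\le\frac{\sqrt q\,K\theta R}\tau\le R .$$
Therefore $(R/s)^2-b_j^2=\bigl((R/s)^2-\Lambda^2\bigr)+\Lambda^2(1-z_j)^2$ is, for every $\omega$, a non-negative constant plus the square of a polynomial of degree one. This gives the remaining inequalities.

Now we evaluate (\ref{Delta.equation}). The first term splits over the blocks, and has mean zero under $\mu$ by Lemma \ref{measure.lemma}(b). For the second term, write $z=\sum_iz^{(i)}$, where $z^{(i)}$ is the indicator of the groups selected in block $i$. As $\mu$ is a product measure,
$$\tilde\EE\|\Phi z\|_2^2\le\|\Phi\tilde\EE z\|_2^2+\sum_{i=1}^r\mu_i\bigl[\|\Phi z^{(i)}\|_2^2\bigr].$$
The one-coordinate marginals of $\mu$ are probability measures, by Lemma \ref{measure.lemma}(c). So $\tilde\EE z$ is a convex combination of zero-one vectors with $s$ ones. By (\ref{rip.equation}) and Lemma \ref{measure.lemma}(a), the right-hand side is at most $2s+r6^K\cdot2qK\le2s\,7^K$. We have $s=qKr$ and $m_0\kappa^2\le\theta s/r=K^{1-9K}$. Thus
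$$\tilde\EE\Delta_u(b)\le\frac{a^2m_0^2}{4\tau^2}\cdot\frac{8\kappa^2s\,7^K}q=a^2m\,\frac{2K7^Km_0\kappa^2}{\tau^2}\le a^2m\,\frac{2K^27^K}{K^{3K}}\le2^{-10}a^2m ,$$
since $K\ge6$. So $\tilde\EE$ is spurious for $u$.

\subsubsection{Collecting the pieces}

Apply Lemma \ref{overfit.lemma} with $\beta^0=0$ and $\pen=0$. On ${\cal T}$ the prediction error is at least $2^{-26}m\ge2^{-26}M/96$. Lemma \ref{T.lemma} gives the probability. \eop

\subsection{Proof of Theorem \ref{flavour.theorem}}\label{flavour.section}

A relaxation of the set of all $s$-sparse vectors is also a relaxation of ${\cal B}(s,R)$. Apply Theorem \ref{general.theorem} with $q=2$, $s=100d$, $R=\sqrt n$ and $\pen=0$, and take $c:=\min\{c_s,1/(8s)\}$. \eop

\section{Tools from probability theory}\label{tools.section}

The first lemma contains Gaussian concentration \cite[Theorem 5.6]{BLM} and the standard bound for extreme singular values \cite[Theorem II.13]{DS}.

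\begin{lemma}\label{gauss.lemma}
Let $\xi$ be a standard Gaussian vector, and let $F$ be $1$-Lipschitz. For $x>0$,
$$\PP\bigl(|F(\xi)-\EE F(\xi)|\ge x\bigr)\le2\exp[-x^2/2].$$
For $k\le n$, with probability at least $1-2\exp[-x^2/2]$, all singular values of an $n\times k$ matrix with i.i.d.\ standard Gaussian entries are within $\sqrt k+x$ of $\sqrt n$.
\end{lemma}

The second lemma contains the bounded differences inequality \cite[Theorem 6.2]{BLM} and the Hoeffding decomposition \cite[Section 8.3]{ODonnell}.

\begin{lemma}\label{product.lemma}
Let $F$ be a function of $P$ independent random variables with values in a finite set.
\begin{itemize}
\item[(a)] If changing one variable changes $F$ by at most $d$, then
$$\PP(|F-\EE F|\ge x)\le2\exp[-2x^2/(Pd^2)].$$
\item[(b)] There is a decomposition $F=\sum_{J\subset\{1,\ldots,P\}}F_J$, linear in $F$, in which $F_J$ depends only on the variables in $J$. Components with different index sets are orthogonal, also when they come from different functions. If $F$ has order at most $k$, then $F_J=0$ for $|J|>k$.
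\end{itemize}
\end{lemma}

The last lemma provides the fixed ingredients of the designs.

\begin{lemma}\label{rip.lemma}
If $k\ge4q^2\log p$, there are $p$ unit vectors in $\R^k$ whose pairwise inner products are at most $1/q$ in absolute value. If $m\ge Cs\log p$, there is a matrix $\Phi\in\{\pm m^{-1/2}\}^{m\times p}$ that satisfies (\ref{rip.equation}).
\end{lemma}

{\bf Proof of Lemma \ref{rip.lemma}.} Take independent random signs, normalized to give unit vectors. By Hoeffding's inequality, the first property fails with probability at most $p(p-1)\exp[-k/(2q^2)]<1$. The second is the restricted isometry property of random sign matrices \cite[Theorem 5.2]{BDDW}. \eop

\begin{thebibliography}{99}

\bibitem{AG} A.~Atamt\"urk and A.~G\'omez. Rank-one convexification for sparse regression. arXiv:1901.10334, 2019.

\bibitem{BDDW} R.~Baraniuk, M.~Davenport, R.~DeVore and M.~Wakin. A simple proof of the restricted isometry property for random matrices. \emph{Constructive Approximation}, 28:253--263, 2008.

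\bibitem{Bellec} P.~C.~Bellec. The noise barrier and the large signal bias of the Lasso and other convex estimators. arXiv:1804.01230, 2018.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BDT} R.-D.~Buhai, J.~Ding and S.~Tiegel. Computational-statistical gaps for improper learning in sparse linear regression. arXiv:2402.14103, 2024.

\bibitem{CMS} G.~Chandrasekaran, R.~Meka and K.~Stavropoulos. Sparse linear regression is easy on random supports. arXiv:2511.06211, 2025.

\bibitem{DHL} A.~S.~Dalalyan, M.~Hebiri and J.~Lederer. On the prediction performance of the Lasso. \emph{Bernoulli}, 23:552--581, 2017.

\bibitem{DS} K.~R.~Davidson and S.~J.~Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 317--366. North-Holland, 2001.

\bibitem{DCL} H.~Dong, K.~Chen and J.~Linderoth. Regularization vs.\ relaxation: a conic optimization perspective of statistical variable selection. arXiv:1510.06083, 2015.

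\bibitem{Grigoriev} D.~Grigoriev. Complexity of Positivstellensatz proofs for the knapsack. \emph{Computational Complexity}, 10:139--154, 2001.

\bibitem{GVV} A.~Gupte, N.~Vafa and V.~Vaikuntanathan. Sparse linear regression and lattice problems. arXiv:2402.14645, 2024.

\bibitem{KKMR21} J.~Kelner, F.~Koehler, R.~Meka and D.~Rohatgi. On the power of preconditioning in sparse linear regression. arXiv:2106.09207, 2021.

\bibitem{KKMR22} J.~Kelner, F.~Koehler, R.~Meka and D.~Rohatgi. Distributional hardness against preconditioned Lasso via erasure-robust designs. arXiv:2203.02824, 2022.

\bibitem{KKMR23} J.~Kelner, F.~Koehler, R.~Meka and D.~Rohatgi. Feature adaptation for sparse linear regression. arXiv:2305.16892, 2023.

\bibitem{KKMR24} J.~Kelner, F.~Koehler, R.~Meka and D.~Rohatgi. Lasso with latents: efficient estimation, covariate rescaling, and computational-statistical gaps. arXiv:2402.15409, 2024.

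\bibitem{Lasserre} J.~B.~Lasserre. Global optimization with polynomials and the problem of moments. \emph{SIAM Journal on Optimization}, 11:796--817, 2001.

\bibitem{LRS} J.~R.~Lee, P.~Raghavendra and D.~Steurer. Lower bounds on the size of semidefinite programming relaxations. In \emph{Symposium on Theory of Computing}, 2015.

\bibitem{LPWY} T.~Lee, A.~Prakash, R.~de~Wolf and H.~Yuen. On the sum-of-squares degree of symmetric quadratic functions. In \emph{Computational Complexity Conference}, 2016.

\bibitem{ODonnell} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{Parrilo} P.~A.~Parrilo. \emph{Structured Semidefinite Programs and Semialgebraic Geometry Methods in Robustness and Optimization}. PhD thesis, California Institute of Technology, 2000.

\bibitem{PWE} M.~Pilanci, M.~J.~Wainwright and L.~El~Ghaoui. Sparse learning via Boolean relaxations. \emph{Mathematical Programming}, 151:63--87, 2015.

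\bibitem{Potechin} A.~Potechin. Sum of squares lower bounds from symmetry and a good story. In \emph{Innovations in Theoretical Computer Science}, 2019.

\bibitem{RWY} G.~Raskutti, M.~J.~Wainwright and B.~Yu. Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. \emph{IEEE Transactions on Information Theory}, 57:6976--6994, 2011.

\bibitem{vdG} S.~van~de~Geer. On tight bounds for the Lasso. \emph{Journal of Machine Learning Research}, 19, 2018.

\bibitem{ZWJ14} Y.~Zhang, M.~J.~Wainwright and M.~I.~Jordan. Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. In \emph{Conference on Learning Theory}, 2014.

\bibitem{ZWJ17} Y.~Zhang, M.~J.~Wainwright and M.~I.~Jordan. Optimal prediction for sparse linear models? Lower bounds for coordinate-separable M-estimators. \emph{Electronic Journal of Statistics}, 11:752--799, 2017.

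\end{thebibliography}

\end{document}
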